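# A strong Mpemba effect from arbitrarily weak integrability-breaking in spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that breaking integrability can reverse the order in which two ensembles recover isotropy, in the classical spin chains that interpolate between the Ishimori and Heisenberg models. At zero magnetisation the Ishimori chain conserves a second vector, its Yangian charge, and any integrability-breaking $\delta>0$ destroys this conservation law. For every $0<\delta\le1$ we give two ensembles whose anisotropy curves never cross in the integrable chain, but cross for good at a time of order $1/\delta$ in the non-integrable one. The effect is strong: both ensembles reach the same isotropic state, the less anisotropic one as $t^{-1/2}$ and the more anisotropic one faster than any power. These ensembles are spatially periodic. When $\delta$ fluctuates in space and time, we also prove a reversal on finite rings for many-body ensembles with no spatial symmetry.

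*Introduction—* A system can overtake another on the way to equilibrium despite starting further away. This is the Mpemba effect [1], and it is called strong when the two systems obey different asymptotic decay laws [2]. In closed systems, the usual test is to break a symmetry of the Hamiltonian in the initial state and follow its restoration [3,4].

McRoberts recently proposed that integrability-breaking can itself cause this effect [5]. In classical spin chains, colder ensembles remain superdiffusive for longer and can overtake hotter ones at late times. The evidence consists of simulations and a fitted hydrodynamic form. That effect is not strong, since both curves end up diffusive, and it is tied to a crossover time that grows as $\delta^{-3}$ near the integrable point [6].

Relaxation with state-dependent power laws has since been found in chaotic quantum chains, by numerics and hydrodynamics [7], and derived for circuit-averaged SU(2)-symmetric random circuits [8]. Neither work makes a comparison with an integrable limit. To our knowledge, it has not been proved for any interacting Hamiltonian chain that a crossing is absent at the integrable point and permanent away from it.

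The main result of this letter is such a proof, for the Hamiltonians and the observable of Ref. [5]. The effect we obtain is strong, occurs for every $\delta>0$, and sets in at $t\sim1/\delta$. It uses different initial ensembles, and its cause is the loss of a conserved vector. The closest precedents concern free fermions, where non-Abelian charges can prevent symmetry restoration [9], and weakly breaking them produces dynamics at first order in the perturbation [10].

We begin with the models and the conservation law. We then solve the dynamics on an invariant family of states, which gives the strong effect, and finally treat ensembles with no spatial symmetry. The longer calculations are in the End Matter.

*Models, ensembles, and observables—* Take $L$ unit spins $\mathbf S_i=(x_i,y_i,z_i)$ on a ring, with $c_i=\mathbf S_i\cdot\mathbf S_{i+1}$ and

$$
\mathcal H_\delta=\sum_iV_\delta(c_i),\qquad V_\delta(c)=-\frac{2}{1-\delta}\ln\Big[1-\frac{(1-\delta)(1-c)}2\Big]. \tag{1}
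$$

The case $\delta=0$ is the integrable Ishimori chain [11], and the limit $\delta=1$ is the Heisenberg chain. The equations of motion are

$$
\dot{\mathbf S}_i=\mathbf j_i-\mathbf j_{i-1},\qquad \mathbf j_i=w(c_i)\,\mathbf S_i\times\mathbf S_{i+1},\qquad w(c)=\frac{2}{1+c+\delta(1-c)} . \tag{2}
$$

They conserve $\mathbf M=\sum_i\mathbf S_i$. With $\mathsf Q=\mathrm{diag}(1,1,-2)$, define

$$
C_r(t)=\langle\mathbf S_i\cdot\mathsf Q\,\mathbf S_{i+r}\rangle,\qquad \delta K_z=C_0=1-3\langle z_i^2\rangle,\qquad \mathcal C=\max_r|C_r|, \tag{3}
$$

where brackets average over sites and over the ensemble. The anisotropy $\delta K_z$ is that of Ref. [5], while $\mathcal C$ also detects anisotropic correlations.

Following Ref. [5], an Mpemba effect means that the initially larger curve lies below the other at all times after some $t^*$. We compare absolute values, so that a change of sign does not count.

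We write $\Theta$ for the quenched thermal ensemble of Ref. [5]. It is obtained from a Gibbs state of (1) at temperature $T>0$ by sending $z_i\mapsto\eta z_i$ at fixed azimuths, with $0<\eta<1$. Put $\sigma=2/T+\ln(1/\eta)$. The End Matter shows that, under any Hamiltonian evolution and at all times,

$$
\delta K_z^\Theta\le1-\frac{6}{\pi e}\,e^{-2\sigma},\qquad \mathcal C^\Theta\le4\sqrt{\sigma/3}. \tag{4}
$$

It also shows that $\Delta=\lim_{L\to\infty}\sum_rC_r^\Theta(0)$ is positive, and that under $\mathcal H_\delta$ with $\delta>0$,

$$
\mathcal C^\Theta(t)\ge\frac{a}{1+t^2/\delta} \tag{5}
$$

for all large $L$, with $a>0$ independent of $L$ and $t$.

*A conserved vector at the integrable point—* When $\mathbf M=0$, the spins are the edges of a closed polygon, $\mathbf S_i=\mathbf r_i-\mathbf r_{i-1}$, and (2) is reproduced by $\dot{\mathbf r}_i=\mathbf j_i$. Twice the vector area of the polygon is

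$$
\mathbf Y=\sum_i\mathbf r_{i-1}\times\mathbf r_i=\sum_{i<k}\mathbf S_i\times\mathbf S_k .
$$

Its derivative is $\sum_i\mathbf j_i\times(\mathbf S_i+\mathbf S_{i+1})$. For unit vectors with inner product $c$, we have $(\mathbf S\times\mathbf S')\times(\mathbf S+\mathbf S')=(1+c)(\mathbf S'-\mathbf S)$. Also $(1+c)w=2-\delta(1-c)w$, and the constant term telescopes around the ring. Hence

$$
\dot{\mathbf Y}=-\delta\sum_i(1-c_i)\,w(c_i)\,(\mathbf S_{i+1}-\mathbf S_i). \tag{6}
$$

The conservation of $\mathbf Y$ at $\delta=0$ is a known feature of the integrable structure. It is the classical first Yangian charge [12], and the impulse of the polygon regarded as a vortex filament [13]. For our purposes, it means that an unmagnetised Ishimori chain remembers a direction in spin space.

*Strong integrability-breaking-induced Mpemba effect—* Let $L$ be a multiple of five.

**Result 1.** For every $0<\delta\le1$ there are ensembles $A$ and $B$, with $\mathbf M=0$ in every state and with curves independent of $L$, such that:

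(a) Under $\mathcal H_0$, $\delta K_z^A(t)>0.3$ and $|\delta K_z^B(t)|<0.2$ for all $t\ge0$.

(b) Under $\mathcal H_\delta$, both converge weakly to the same rotation-invariant ensemble. For every $N$,

$$
|\delta K_z^A(t)|\le\mathcal C^A(t)\le\frac{a_N}{(\delta\, t)^{N}},\qquad \delta K_z^B(t)=\frac{\kappa(\delta)}{\sqrt{\delta\, t}}+O\big((\delta\, t)^{-3/2}\big). \tag{7}
$$

The constants $a_N$ and the error are uniform in $\delta$, and $\kappa$ lies between two positive constants. The last crossing satisfies $s_1/\delta\le t^*\le s_2/\delta$, with $s_1,s_2>0$ independent of $\delta$.

(c) If anisotropy is measured by $\mathcal C$ and $L$ is large, $B$ may be replaced by any thermal ensemble $\Theta$ with $\sigma\le1/64$. There is no crossing under $\mathcal H_0$, whereas under $\mathcal H_\delta$ the ratio $\mathcal C^A/\mathcal C^\Theta$ decays faster than any power, uniformly in $L$.

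To prove this, fix a unit vector $\mathbf e$ and let $R$ be the rotation by $\pi$ about it. Consider the states with

$$
\mathbf S_{i+5}=\mathbf S_i,\qquad \mathbf S_{-i}=R\,\mathbf S_i,\qquad \mathbf S_0=\mathbf e .
$$

The first two conditions express invariance under symmetries of (2), and they force $\mathbf S_0=\pm\mathbf e$. The family is therefore preserved by the dynamics.

Give $\mathbf S_1,\mathbf S_2$ polar angles $\theta_1,\theta_2$ and azimuths $\phi_1,\phi_2$ about $\mathbf e$. Set $u_i=\cos\theta_i$, $\psi=\phi_2-\phi_1$ and $\mu=u_1+u_2$. The pairs $(\phi_1,\mu)$ and $(\psi,u_2)$ evolve canonically under half the energy per cell,

$$
h=V_\delta(u_1)+V_\delta(u_1u_2+\sin\theta_1\sin\theta_2\cos\psi)+\tfrac12V_\delta(2u_2^2-1). \tag{8}
$$

The magnetisation per cell is $(1+2\mu)\mathbf e$, so we take $\mu=-1/2$. The cell is then a closed pentagon, with shape $(\psi,u_2)$ and orientation $\phi_1$ about $\mathbf e$.

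The regular planar pentagon has $\psi=0$, $\theta_1=2\pi/5$ and $\theta_2=4\pi/5$. For all $0\le\delta\le1$ it is static, and it is a non-degenerate minimum of $h$ in the shape variables (End Matter). At a small energy $E$ above this minimum, the shape oscillates periodically and $\phi_1$ drifts at a mean rate $\Omega(E)$. Thus the pentagon can tumble despite having no magnetisation, much as a deformable body can turn without angular momentum [14].

In terms of the action $I$ of the shape orbit, $h=h_*(\mu)+\omega(\mu)I+O(I^2)$. This is analytic in $I$, $\mu$ and $\delta$, since there is only one shape degree of freedom. The mean of $\dot\phi_1$ is $\Omega=\partial_\mu h|_I$, and $h_*'(-1/2)=0$ because the regular pentagon is static. Therefore $\Omega=E\,\partial_\mu\ln\omega+O(E^2)$. The derivative is evaluated in the End Matter:

$$
\Omega'(0)=-\frac{4\delta}{\tau^3}\,\frac{1-k\delta/\sqrt5}{1-k^2\delta^2},\qquad \tau=\frac{1+\sqrt5}2,\quad k=5-2\sqrt5 . \tag{9}
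$$

This is non-zero throughout $0<\delta\le1$, and equals $-1$ in the Heisenberg chain.

At $\delta=0$, the drift vanishes at all small $E$. Indeed, $\mathbf Y$ is conserved and points almost along the normal of the nearly planar pentagon, which therefore cannot turn about the in-plane axis $\mathbf e$. It follows that $\Omega=\delta\,\nu(E,\delta)$ with $\nu$ analytic. By (9) and compactness, there is an $E_0>0$ such that $|\partial_E\nu|$ is bounded away from zero for $0\le E\le E_0$ and $0\le\delta\le1$.

Subtracting from $\phi_1$ its periodic part, which we choose to have zero mean and which is $O(\sqrt E)$, gives an angle $\chi$ obeying exactly

$$
\chi(t)=\chi(0)+\delta\,\nu(E,\delta)\,t. \tag{10}
$$

We now define the ensembles. In both, $\mathbf e$ is uniform on the sphere, the shape is uniform in time along its orbit, and azimuths are measured from the horizontal direction $\hat{\mathbf z}\times\mathbf e$. The states fall into two groups.

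- With probability $2/3$, $E$ has a smooth density $p(E)$ compactly supported in $(0,E_0)$. These states have $\chi(0)=0$ in $A$, and uniform $\chi(0)$ in $B$.
- With probability $1/3$, $E$ has density $b(E)/\sqrt E$, where $b$ is smooth, $b(0)>0$, and $b$ vanishes near $E_0$. These states have $\chi(0)=0$ in $B$, and uniform $\chi(0)$ in $A$.

The functions $p$ and $b$ are otherwise arbitrary, and are independent of $\delta$. A group with uniform $\chi$ is rotation-invariant and does not contribute to (3).

Let $(\mathbf e,\mathbf e_1,\mathbf e_2)$ be the orthonormal frame with $\mathbf e_1$ at azimuth $\chi$. In this frame, let $\mathsf T$ be the symmetric part of $\mathbf S_i\otimes\mathbf S_{i+r}$, averaged over sites and over the shape orbit. The vertical is

$$
\hat{\mathbf z}=e_z\,\mathbf e+\sqrt{1-e_z^2}\,(\sin\chi\,\mathbf e_1+\cos\chi\,\mathbf e_2).
$$

Averaging $\mathrm{tr}\,\mathsf T-3\,\hat{\mathbf z}\cdot\mathsf T\hat{\mathbf z}$ over $e_z\in[-1,1]$ gives $\mathrm{Re}[g_r(E)e^{2i\chi}]$, where $g_r=\mathsf T_{11}-\mathsf T_{22}+2i\mathsf T_{12}$. As an orbit average, $g_r$ is analytic in $E$ and $\delta$. The regular pentagon gives $g_r(0)=\frac12\cos(2\pi r/5)$. The exact curves are then

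$$
\begin{aligned}
C_r^A(t)&=\frac23\,\mathrm{Re}\int dE\,p(E)\,g_r(E)\,e^{2i\delta\nu t},\\
C_r^B(t)&=\frac13\,\mathrm{Re}\int dE\,\frac{b(E)}{\sqrt E}\,g_r(E)\,e^{2i\delta\nu t}.
\end{aligned} \tag{11}
$$

In particular, $\delta K_z^A(0)=\frac13+O(E_0)$ and $\delta K_z^B(0)=\frac16+O(E_0)$.

Suppose first that these ensembles evolve under $\mathcal H_0$. Energy conservation keeps the shape within $O(\sqrt{E_0})$ of the regular pentagon, and conservation of $\mathbf e$ and $\mathbf Y$ fixes the orientation to the same accuracy. Both curves thus stay within $O(\sqrt{E_0})$ of their initial values. Taking $E_0$ small proves (a).

For evolution under $\mathcal H_\delta$, change variables in (11) from $E$ to $\nu$. The first integral becomes the Fourier transform, at $2\delta\,t$, of a smooth compactly supported function whose derivatives are bounded uniformly in $\delta$. Integrating by parts $N$ times gives the first half of (7).

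The second integral has an inverse-square-root singularity at $\nu=0$ and is smooth elsewhere. The endpoint expansion of a Fourier integral gives

$$
\delta K_z^B(t)=\frac{b(0)}{12}\sqrt{\frac{\pi}{|\Omega'(0)|\,t}}+O\big((\delta\,t)^{-3/2}\big), \tag{12}
$$

which, with (9), is the second half of (7). Together these imply $t^*\le s_2/\delta$. Both curves change at a rate $O(\delta)$ by (11), so $t^*\ge s_1/\delta$.

By the Riemann–Lebesgue lemma, $\chi$ becomes uniform and independent of $E$ as $t\to\infty$. The two ensembles then coincide and are isotropic, which completes (b).

Finally, for $\sigma\le1/64$, (4) gives $\mathcal C^\Theta<0.29$ at all times. Combining this with (a), and (5) with (7), proves (c).

*Ensembles without spatial symmetry—* The pentagons recover isotropy by dephasing across the ensemble. The same conservation law also prevents a crossing when all the spins move independently.

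Let $\mathbf M=0$, and let $S_q^+$ be the unitary Fourier transform of $x_i+iy_i$. Then

$$
Y_z=\frac12\sum_{q\ne0}\cot(q/2)\,|S^+_q|^2\le\frac12\cot(\pi/L)\sum_i(1-z_i^2).
$$

This is a discrete isoperimetric inequality; for its continuum version for vortex filaments, see Ref. [15]. Define the normalised area $\alpha=(2/L)\tan(\pi/L)\,Y_z$, which equals one for a planar helix with a single turn. In the Ishimori chain, (6) gives

$$
\delta K_z(t)\ge3\langle\alpha\rangle-2\qquad\text{for all }t\text{ and }L. \tag{13}
$$

An unmagnetised ensemble with $\langle\alpha\rangle>2/3$ therefore never becomes isotropic.

To control the non-integrable dynamics of such states, we let the parameter in (1) fluctuate. Each bond is given its own $\delta_i$, independent and uniform in $[\delta/2,\delta]$, and all are redrawn at the times of a unit-rate Poisson process. Each realisation of this protocol is an isotropic Hamiltonian evolution.

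**Result 2.** Fix any $\Theta$ and any $0<\delta\le1$, and let $L$ be odd and large. Let $A'$ be any ensemble that has a density on the shell $\mathbf M=0$ and satisfies $\langle\alpha\rangle>1-\frac{2}{\pi e}e^{-2\sigma}$.

(a) Under $\mathcal H_0$, $\delta K_z^{A'}(t)>\delta K_z^\Theta(t)$ for all $t\ge0$.

(b) Under the fluctuating Hamiltonian, as $t\to\infty$,

$$
\delta K_z^{A'}(t)\to0,\qquad \delta K_z^\Theta(t)\to\frac{3\Delta}{5L}+O(L^{-3/2})>0, \tag{14}
$$

in mean square over protocols.

The protocol-averaged curves thus cross for good. For an individual protocol, the order at time $t$ is reversed with probability tending to one.

Part (a) follows from (4) and (13). For part (b), the End Matter shows that the evolution mixes each shell of fixed $\mathbf M$. The shell $\mathbf M=0$ is rotation-invariant, so $A'$ loses all of its anisotropy. The thermal ensemble retains the part stored in the conserved fluctuations of $\mathbf M$, which is the finite-size remnant of its long-time tail [16].

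*Conclusions—* In this letter, we have proved that integrability-breaking can induce the Mpemba effect in the chains (1). The effect can be strong, can involve two ensembles with a common final state, and needs no minimum value of $\delta$. Its timescale is $1/\delta$ because it is driven by a rotation that the Yangian charge forbids and that appears at first order in the perturbation.

The two results have complementary limitations. Result 1 holds for static Hamiltonians in the thermodynamic limit, but its fast ensemble lies on a solvable invariant family and does not thermalise. Result 2 needs no such family, but uses a driven finite ring and gives no rate. We have not proved the crossing between two thermal ensembles observed in Ref. [5], which would require control of spin diffusion in a deterministic chain. Whether the quantum Yangian produces a similar effect in the singlet sector of the spin-$\frac12$ Heisenberg chain is also open.

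## End Matter

*The tumbling frequency—* At $\psi=0$, the bond angles are $\alpha_1=\theta_1$, $\alpha_2=\theta_2-\theta_1$ and $\alpha_3=2\pi-2\theta_2$. With $U(\alpha)=V_\delta(\cos\alpha)$, (8) becomes $h=U(\alpha_1)+U(\alpha_2)+\frac12U(\alpha_3)$. Its critical points at fixed $\mu$ are those of $h-\lambda\mu$, with $\lambda$ a Lagrange multiplier:

$$
U'(\alpha_2)-U'(\alpha_1)=\lambda\sin\theta_1,\qquad U'(\alpha_3)-U'(\alpha_2)=\lambda\sin\theta_2. \tag{S1}
$$

Since $h$ is even in $\psi$, we have $\omega^2=\partial_\psi^2h\;\partial_{u_2}^2h$. The first factor is $w(\cos\alpha_2)\sin\theta_1\sin\theta_2$. The second is the Hessian of $h-\lambda\mu$ in $(\theta_1,\theta_2)$, evaluated on the vector $(1/\sin\theta_1,-1/\sin\theta_2)$. With $\rho=\sin\theta_1/\sin\theta_2$, this gives $\omega^2=w(\cos\alpha_2)\,\mathcal B$, where

$$
\mathcal B=\frac{U''(\alpha_1)+\lambda\cos\theta_1}{\rho}+\frac{(1+\rho)^2}{\rho}U''(\alpha_2)+\rho\,\big[2U''(\alpha_3)+\lambda\cos\theta_2\big]. \tag{S2}
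$$

At the regular pentagon, $\lambda=0$ and $\rho=\tau$. Put $c=\cos(2\pi/5)$ and $s=\sin(2\pi/5)$, so that $1+c=\tau^2/2$, $4s^2=\sqrt5\,\tau$ and $(1-c)/(1+c)=k$. With $d_\pm=(1+c)(1\pm k\delta)$,

$$
U''=\frac{2d_-}{d_+^2}>0,\qquad \frac{U'''}{U''}=\frac{2(1-\delta)s}{d_+}-\frac{(1+\delta)s}{d_-},\qquad \frac{d\ln w}{d\alpha}=\frac{(1-\delta)s}{d_+}.
$$

Hence $\mathcal B=5\tau U''>0$, and the pentagon is a non-degenerate minimum.

Now move along the solutions of (S1), with $d\alpha_2=\epsilon$. Using $2\alpha_1+2\alpha_2+\alpha_3=2\pi$, we find to first order

$$
d\alpha_1=-\tau^2\epsilon,\quad d\alpha_3=2\tau\epsilon,\quad \lambda=4sU''\epsilon,\quad d\mu=\sqrt5\,\tau s\,\epsilon,\quad d\ln\rho=-2\tau s\,\epsilon .
$$

In (S2), the changes of the bond angles contribute $5\tau^2U'''\epsilon$. The change of $\rho$ contributes $-2\sqrt5\,\tau^2sU''\epsilon$, and the $\lambda$ terms contribute $-2\sqrt5\,sU''\epsilon$. Thus $d\ln\mathcal B=(\tau U'''/U''-2s)\epsilon$, and

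$$
\partial_\mu\ln\omega=\frac1{2\sqrt5\,\tau}\Big[\frac{\tau^3(1-\delta)}{d_+}-\frac{\tau(1+\delta)}{d_-}-2\Big]. \tag{S3}
$$

The bracket equals $-2(1+k)\,\delta\,(\sqrt5-k\delta)/(1-k^2\delta^2)$. Since $1+k=4/\tau^2$, this proves (9). The calculation made no use of (6), so its vanishing at $\delta=0$ is an independent check.

*Bounds on the thermal ensemble—* Let $\mathbb E_0$ denote the average over independent uniform spins. We have $0\le V_\delta\le V_0$ and $\mathbb E_0V_0=2$, so Jensen's inequality bounds the Gibbs density by $e^{2L/T}$. The quench multiplies this bound by $\eta^{-L}$, and Liouville's theorem preserves it. For any observable $F$, at any time,

$$
\langle F\rangle\le\ln\langle e^F\rangle\le\sigma L+\ln\mathbb E_0\,e^F. \tag{S4}
$$

Take $F=-\lambda\sum_iz_i^2$, use $\mathbb E_0e^{-\lambda z^2}\le\sqrt{\pi/4\lambda}$, and choose $\lambda=1/(2\langle z_i^2\rangle)$. This gives $\langle z_i^2\rangle\ge2e^{-2\sigma}/(\pi e)$, which is the first bound in (4).

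Next take $F=\pm\lambda\sum_i\mathbf S_i\cdot\mathsf Q\mathbf S_{i+r}$ with $r\ne0$. Each spin occurs in two terms, so the generalised Hölder inequality [17] bounds the mean of the product by the product of the $L^2$ norms. Using $|\mathsf Q\mathbf S|\le2$ and $\sinh x/x\le e^{x^2/6}$,

$$
\mathbb E_0e^F\le\big(\mathbb E_0\,e^{2\lambda\mathbf S\cdot\mathsf Q\mathbf S'}\big)^{L/2}\le e^{4\lambda^2L/3}.
$$

For $r=0$ the same final bound follows from Hoeffding's lemma, since $1-3z^2$ has mean zero and lies in $[-2,1]$. Thus $|C_r|\le\sigma/\lambda+4\lambda/3$, and optimising over $\lambda$ gives the second bound in (4).

The infinite-chain Gibbs state is a reversible Markov chain on the sphere. Its kernel acts on spherical harmonics of degree $l\ge1$ with eigenvalues $v_l$, where $\sup_l|v_l|<1$. A single-spin function $f$ of mean zero therefore has susceptibility

$$
\sum_r\langle f(\mathbf S_0)f(\mathbf S_r)\rangle=\sum_{l\ge1}\|f_l\|^2\,\frac{1+v_l}{1-v_l},
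$$

with every term non-negative. Let $\chi_0>0$ be its value for $f=z$. The quenched $z$-component has susceptibility $\eta^2\chi_0$. The quenched $x$-component is $x\sqrt{(1-\eta^2z^2)/(1-z^2)}$, whose projection on $x$ has coefficient at least one. Its susceptibility is thus at least $\chi_0$, and likewise for $y$. Hence $\Delta\ge2(1-\eta^2)\chi_0>0$.

Let $\mathbf M_\ell$ be the sum of $\ell\le L$ consecutive spins. By exponential clustering, at $t=0$,

$$
\langle\mathbf M_\ell\cdot\mathsf Q\mathbf M_\ell\rangle=\Delta\ell+O(1),\qquad\langle|\mathbf M_\ell|^4\rangle=O(\ell^2). \tag{S5}
$$

The arithmetic–geometric mean inequality in (2) gives $|\mathbf j_i|\le\delta^{-1/2}$. So $\mathbf M_\ell$ moves by at most $\xi=2t/\sqrt\delta$ in time $t$, and

$$
\ell^2\,\mathcal C^\Theta(t)\ge\langle\mathbf M_\ell\cdot\mathsf Q\mathbf M_\ell\rangle_t\ge\Delta\ell-O\big(1+\xi\sqrt\ell+\xi^2\big).
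$$

Choosing $\ell$ to be a large multiple of $1+\xi^2$ proves (5). If that choice exceeds $L$, take $\ell=L$ and use the conservation of $\mathbf M$.

*Mixing on the magnetisation shells—* Let $L\ge5$ be odd, and fix a shell with $|\mathbf M|<L$ that contains no collinear state. This covers $\mathbf M=0$ and almost every other value. The shell is a compact manifold of dimension $2L-3$. It is connected, because moment maps of compact connected groups on compact connected symplectic manifolds have connected level sets [18].

Drive two copies of the shell with the same protocol. Observables of the two configurations and of the current parameters $\delta_i$ evolve under a Markov semigroup $P_t$ with generator $\mathcal X+\Pi-1$. On the $L^2$ space of the product measure, the Liouvillian $\mathcal X$ is skew-adjoint, and the average $\Pi$ over the parameters is an orthogonal projection. We apply the standard LaSalle argument. For $F_t=P_tF_0$,

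$$
\frac{d}{dt}\|F_t\|^2=-2\|(1-\Pi)F_t\|^2,
$$

so the right-hand side is integrable in time.

Let $f$ be a weak limit point of $F_t$ as $t\to\infty$. Weak lower semicontinuity and Fatou's lemma give $(1-\Pi)P_sf=0$ for all $s\ge0$. By Duhamel's formula, $P_sf=e^{s\mathcal X}f$, and this function does not depend on the parameters. Differentiating at $s=0$, the distribution $\mathcal Xf$ does not depend on them either. So $f$ is invariant under the flows of the smooth, measure-preserving fields $\partial_{\delta_i}\mathcal X$ and $\partial_{\delta_i}^2\mathcal X$.

In each copy, these two flows rotate the pair $(\mathbf S_i,\mathbf S_{i+1})$ about its sum, at rates $|\mathbf S_i+\mathbf S_{i+1}|\,\partial_\delta w$ and $|\mathbf S_i+\mathbf S_{i+1}|\,\partial^2_\delta w$. The ratio of the rates is $-(1-c_i)w(c_i)$, which is strictly monotone in $c_i$. Whenever the copies have distinct values of $c_i$ in $(-1,1)$, the flows therefore generate independent rotations of the two pairs.

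This condition holds almost everywhere, because $c_i$ is analytic and non-constant on the shell. Were it constant, permutation symmetry would fix every inner product, leaving a shell of dimension at most three.

A rotation by $\pi$ exchanges the two spins. Hence $f$ is invariant under all permutations within each copy, and so under the Hamiltonian flow of every $\mathbf S_i\cdot\mathbf S_k$. At a non-coplanar state, the only infinitesimal motions that preserve all inner products are global rotations. These Hamiltonian fields therefore span the symplectic complement of the rotations, which is the tangent space of the shell. Thus $f$ is locally constant away from the coplanar states.

The coplanar states form a closed set of dimension at most $L$, and so of codimension at least $L-3\ge2$. They do not disconnect the shell, and $f$ is constant. It follows that $F_t$ converges weakly to the mean of $F_0$.

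Let $G$ be $L^{-1}\sum_i(1-3z_i^2)$ minus its shell average, and take $F_0=G\otimes G$. Since $F_t$ is uniformly bounded, we may pair it with $\varrho\otimes\varrho$ for any initial density $\varrho$. The pairing is the protocol average of $\langle G\rangle_t^2$, and it tends to zero. So $\delta K_z(t)$ converges in mean square to its shell average, which proves the first limit in (14).

For $\Theta$, we condition on $\mathbf M$ and use dominated convergence. It remains to average $\mathbb E_0[1-3z_1^2\,|\,\mathbf M=L\mathbf m]$ over the initial distribution of $\mathbf m$. This conditional mean is a ratio of two Fourier integrals. Uniformly for $|\mathbf m|\le1/2$, their saddle-point expansion gives $\Phi_0(\mathbf m)+\Phi_1(\mathbf m)/L+O(L^{-2})$, with $\Phi_0$ and $\Phi_1$ smooth.

Here $\Phi_0$ is the mean of $1-3z^2$ for one spin with weight $e^{\mathbf h\cdot\mathbf S}$ and magnetisation $\mathbf m$. Since $\mathbf h=3\mathbf m+O(|\mathbf m|^3)$,

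$$
\Phi_0=\tfrac1{15}\,\mathbf h\cdot\mathsf Q\mathbf h+O(|\mathbf h|^4)=\tfrac35\,\mathbf m\cdot\mathsf Q\mathbf m+O(|\mathbf m|^4).
$$

The conditional mean vanishes at $\mathbf m=0$ for every $L$, so $\Phi_1=O(|\mathbf m|)$. By (S5), $\langle\mathbf m\cdot\mathsf Q\mathbf m\rangle=\Delta/L+O(L^{-2})$ and $\langle|\mathbf m|^4\rangle=O(L^{-2})$. The latter also bounds the probability that $|\mathbf m|>1/2$. Averaging gives $3\Delta/(5L)+O(L^{-3/2})$, which is the second limit in (14).
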